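\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}

\newcommand{\bd}{\mathbf{d}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\sx}{\mathsf{x}}
\newcommand{\sy}{\mathsf{y}}
\newcommand{\sz}{\mathsf{z}}
\newcommand{\rep}{\mathtt{rep}}
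\newcommand{\Gr}{\mathbf{Gr}}
\newcommand{\Fl}{\mathbf{Fl}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\Rep}{Rep}

\begin{document}

\title[Dynkin quivers and triple flag varieties]{Dynkin quiver representation varieties,\\ triple flag varieties, and symmetric varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kinser and Rajchgot identified type $D$ quiver loci, up to a smooth factor, with open subsets of parabolic orbit closures in $GL(a+b)/GL(a)\times GL(b)$, compatibly with containment and with equivariant $K$-theory. We extend their theorem to all Dynkin quivers. In type $E$ the target is the product of a Grassmannian and a two-step flag variety, and it has finitely many orbits in types $E_6$ and $E_7$. The change of target is necessary: every type $E$ quiver has a locus with a singularity that occurs in no Borel orbit closure of any symmetric variety. We also show that $E_8$ is the only Dynkin type with no equivariant model in a multiple flag variety of finite type for $GL(N)$.
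\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Context}
A \emph{quiver locus} is the closure of an orbit of the base change group $GL(\bd)$ on a representation variety $\rep_Q(\bd)$. For a Dynkin quiver $Q$, one would like to read off the singularities of quiver loci, their containment order, and their equivariant $K$-classes from orbit closures in homogeneous spaces. In type $A$ this is done by the Zelevinsky map to a flag variety. Kinser and Rajchgot set out to do the same for Dynkin quivers in general, using multiple flag varieties, and they settled type $D$ \cite[Theorem 1.1]{KR21}. Their target is the symmetric variety $GL(a+b)/GL(a)\times GL(b)$, which is the open orbit in a product of two Grassmannians.

Here we treat the remaining Dynkin types, and we determine which quivers can be handled by each of the following two classes of targets.
\begin{itemize}
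\item A \emph{symmetric variety} is a quotient $G/K$, where $G$ is any connected reductive group in characteristic other than $2$, $\theta$ is an involution of $G$, and $(G^\theta)^\circ\subseteq K\subseteq G^\theta$.
\item A \emph{multiple flag variety of finite type} is a product $X$ of partial flag varieties of $GL(N)$, together with a parabolic subgroup $P$ which has finitely many orbits on $X$. These were classified by Magyar, Weyman, and Zelevinsky \cite{MWZ}.
\end{itemize}

\subsection{Summary of results and methods}
Write $\Fl_{b,c}(k^N)$ for the variety of pairs of nested subspaces of dimensions $b$ and $c$.

\begin{theorem}\label{thm:main}
Let $Q$ be a Dynkin quiver of any orientation, let $\bd$ be a dimension vector, and put $R=\rep_Q(\bd)$. There are a group $G=GL(N)$, a parabolic subgroup $P$, and a $G$-variety $X$ of the form
\[
\begin{array}{c|c|c}
\text{type of }Q & X & \text{diagonal blocks of }P\\ \hline
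A,\ D & G/(GL(a)\times GL(b)),\quad a+b=N & \text{any number}\\
E_6,\ E_7 & \Gr_a(k^N)\times \Fl_{b,c}(k^N) & \text{at most }5\\
E_8 & \Gr_a(k^N)\times \Fl_{b,c}(k^N) & \text{at most }6
\end{array}
\]
together with an open subvariety $U\subseteq X$, with the following properties.
\begin{enumerate}[(i)]
\item There is a poset isomorphism $\Omega\mapsto\Omega^\dagger$ from the quiver loci in $R$ onto the $P$-orbit closures which lie in $R^\dagger$ and meet $U$. These form the interval from $\{0\}^\dagger$ to $R^\dagger$.
\item For some smooth affine variety $A$ there is an isomorphism $R\times A\cong U\cap R^\dagger$ which carries each $\Omega\times A$ onto $U\cap\Omega^\dagger$.
\item Let $T\subseteq P$ and $T(\bd)\subseteq GL(\bd)$ be the diagonal tori. There is a group homomorphism $K_T(X)\to K_{T(\bd)}(R)$ which sends each $[\cO_{\Omega^\dagger}]$ to $[\cO_\Omega]$.
\item There are a homomorphism $GL(\bd)\to P$ and an equivariant locally closed embedding $\zeta\colon R\to X$ with $\Omega^\dagger=\overline{P\zeta(\Omega)}$. The action map $\mu\colon P\times R\to R^\dagger$ is smooth, and $\mu^{-1}(\Omega^\dagger)=P\times\Omega$.
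\end{enumerate}
\end{theorem}

Parts (i)--(iii) in type $D$ are the theorem of Kinser and Rajchgot. The targets in the second row are of finite type. If part (ii) is not required, then $N$ can be taken linear in $\bd$, and in type $D$ it is up to about half the value used in \cite{KR21}; see Remark \ref{rmk:size}.

Our second result explains why the table has three rows.

\begin{theorem}\label{thm:failure}
Let $Q$ be of type $E_6$, $E_7$, or $E_8$, with any orientation. There are a dimension vector $\bd$, a quiver locus $\Omega\subseteq\rep_Q(\bd)$, and a point $M\in\Omega$ with the following properties.
\begin{enumerate}[(i)]
\item The singularity $(\Omega,M)$ is not smoothly equivalent to a singularity of a quiver locus of type $A$ or $D$, or of a Borel orbit closure in a product of two Grassmannians.
\item If $\operatorname{char}k\neq2$, it is not smoothly equivalent to a singularity of a Borel orbit closure in any symmetric variety.
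\item If $Q$ has type $E_8$, then Theorem \ref{thm:main}(iv) fails for this $\bd$ in every multiple flag variety of finite type.
\end{enumerate}
\end{theorem}

A Borel subgroup has finitely many orbits on a symmetric variety, so parabolic orbit closures there are Borel orbit closures. A connected quiver which is not Dynkin has infinitely many loci for some $\bd$. The two theorems therefore give a classification.

\begin{corollary}
Let $Q$ be a connected quiver.
\begin{enumerate}[(i)]
\item Suppose $\operatorname{char}k\ne2$. Parts (i) and (ii) of Theorem \ref{thm:main} can be achieved for all $\bd$ in symmetric varieties if and only if $Q$ has type $A$ or $D$.
\item All four parts can be achieved for all $\bd$ in multiple flag varieties of finite type if and only if $Q$ is Dynkin and not of type $E_8$.
\end{enumerate}
\end{corollary}

We do not know whether the singularity $(\Omega,M)$ occurs in a Borel orbit closure of some spherical variety which is not symmetric.

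The proofs are organized as follows. In Section \ref{sect:lift} we lengthen one arm of the Dynkin diagram and place the Auslander--Reiten quiver of $Q$ inside that of a star quiver. This gives an exact functor from representations of $Q$ to triples of flags. In Section \ref{sect:slice} we extend its image to a transversal slice, which yields (iv). In Section \ref{sect:product} we obtain the global product in (ii): it exists after multiplying by an affine space, and that affine space can be created by enlarging $N$. Section \ref{sect:proof} completes the proof of Theorem \ref{thm:main}.

Theorem \ref{thm:failure} is proved in Section \ref{sect:failure}. The tangent spaces to the iterated singular loci of $\Omega$ contain a configuration modelled on four general points of $\mathbb P^2$. This forces every diagonalizable group acting on the singularity to have weights of multiplicity at least three, in a pattern that the excluded targets do not allow.

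\subsection{Relation to existing literature}

\subsubsection*{Types $A$ and $D$}
The type $A$ construction is due to Zelevinsky \cite{Zel} and Lakshmibai--Magyar \cite{LM} for the equioriented quiver, and to Kinser--Rajchgot \cite{KR15} in general. Xu and Zhang \cite{XZ} removed the smooth factor in type $A$ and gave a type $D$ example. Kinser, Lanini, and Rajchgot \cite{KLR} treat symmetric quivers. Before \cite{KR21}, Bobi\'nski and Zwara \cite{BZ01,BZ02} had matched the singularities in types $A$ and $D$ with those in flag varieties and double Grassmannians, using Zwara's Hom-controlled functors \cite{Zwa}. The idea of comparing two quivers by an exact functor adapted to their Auslander--Reiten quivers is theirs.

\subsubsection*{Type $E$}
We know of no earlier version of either theorem in type $E$. A related viewpoint comes from graded quiver varieties \cite{HL,KS}, whose strata are likewise governed by the repetition quiver. The relative extension groups below are those of Auslander--Solberg \cite{AS}, and contracting slices are a standard tool \cite{MS}. Our tangent space calculations follow Riedtmann--Zwara \cite{RZ}, and the singularities in Lemma \ref{lem:sing} are among Bongartz's minimal singularities \cite{Bon94}.

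\subsection*{Remark on the field $k$}
The field $k$ is algebraically closed. Its characteristic is arbitrary, except in statements about general symmetric varieties. All groups act on the left.

\section{Preliminaries}

\subsection{Quivers and representation varieties}
From now on quivers have no oriented cycles. An arrow or path $\beta$ runs from $t\beta$ to $h\beta$. With $V_i=k^{\bd(i)}$ we have $\rep_Q(\bd)=\prod_\beta\Hom(V_{t\beta},V_{h\beta})$. We write $\Rep Q$ for the category of representations, $S(i)$ and $P(i)$ for its simple and indecomposable projective objects, and $[M,M']=\dim\Hom(M,M')$. The stabilizer of a point $M$ is $\Aut M$, and the normal space to its orbit is $\Ext^1(M,M)$.

Suppose $Q$ is Dynkin. Its indecomposables are \emph{rigid}, meaning that they have no self-extensions. The nonzero dimensions of $\Hom$ and $\Ext^1$ between them are coefficients of roots, so they are at most $6$, and at most $2$ in types $A$ and $D$. Bongartz \cite{Bon96} proved that for $M,M'\in\rep_Q(\bd)$,
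\begin{equation}\label{eq:bongartz}
M'\in\overline{GL(\bd)M}\iff [Z,M]\le[Z,M']\text{ for all indecomposable }Z.
\end{equation}

\subsection{Auslander--Reiten theory}
We recall some facts from \cite{Gab,Rin}. Let $\Delta$ be a tree with base vertex $o$, and let $|x|$ be the distance from $x$ to $o$. The quiver $\ZZ\Delta$ has vertices $(x,t)$ with $t\equiv|x|\pmod 2$, arrows $(x,t)\to(y,t+1)$ for adjacent $x,y$, and translation $\tau(x,t)=(x,t-2)$. A \emph{height function} for an orientation $Q$ of $\Delta$ is a function with $\xi(x)\equiv|x|\pmod 2$ and $\xi(t\beta)=\xi(h\beta)+1$.

Placing $P(x)$ at $(x,\xi(x))$ identifies the preprojective component $\Gamma_Q$ with a full subquiver of $\ZZ\Delta$, closed under paths between its vertices. It is $\{t\ge\xi(x)\}$ if $Q$ is not Dynkin. If $Q$ is Dynkin, it contains all indecomposables and equals
\[
\{\xi(x)\le t\le \xi(x^*)+\mathsf h-2\},
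\]
where $\mathsf h$ is the Coxeter number and $*$ is the opposition involution. The injective at $x$ is then $(x^*,\xi(x)+\mathsf h-2)$. In all cases the indecomposable preprojectives form the \emph{mesh category} of $\Gamma_Q$. This is the path category modulo the sums of all paths of length two from $\tau z$ to $z$, and these meshes are the almost split sequences.

The \emph{defect} of an exact sequence $\eta\colon 0\to M'\to M\to M''\to0$ is the functor
\[
\delta_\eta=\operatorname{coker}\bigl(\Hom(-,M)\to\Hom(-,M'')\bigr).
\]
Given a set $J$ of indecomposables, call $\eta$ a \emph{$J$-sequence} if $\delta_\eta(Z)=0$ for every indecomposable $Z\notin J$. Equivalently, $f^*\eta=0$ for all maps $f\colon Z\to M''$ from such $Z$. These classes form a subbifunctor $\Ext_J\subseteq\Ext^1$. The Auslander--Reiten duality between $\Ext^1(M'',M')$ and $\Hom(\tau^{-1}M',M'')$ satisfies $\langle f^*\eta,g\rangle=\langle\eta,fg\rangle$. Hence
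\begin{equation}\label{eq:AR}
\Ext_J(M'',M')^*=\Hom(\tau^{-1}M',M'')/[J^c],
\end{equation}
where $[J^c]$ is spanned by the maps which factor through an indecomposable outside $J$.

\subsection{Star quivers and multiple flag varieties}\label{sect:star}
Let $\Theta(p,q,r)$ be the quiver with center $o$ and three arms of $p-1$, $q-1$, and $r-1$ further vertices, with all arrows pointing toward $o$. We call the third arm \emph{long} and the other two \emph{short}. The neighbors of $o$ on the short arms are denoted $+$ and $-$. The graph of $\Theta(2,2,n-2)$ is $D_n$, and that of $\Theta(2,3,n-3)$ is $E_n$.

A \emph{flag representation} is one whose maps are all injective. An indecomposable $Z$ with $Z(o)\neq0$ is a flag representation. Indeed, if we restrict $Z$ to one arm together with $o$, any summand vanishing at $o$ splits off from $Z$.

A flag representation $E$ is a triple of flags in $E(o)=k^N$. Let $P$ be the stabilizer of the long flag, which has at most $r$ blocks. Let $X$ be the product of the flag varieties containing the two short flags. Then the $P$-orbits on $X$ are the isomorphism classes of flag representations of this dimension vector, ordered by degeneration. For $y\in X$, the stabilizer is $\Aut y$ and there is an exact sequence
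\begin{equation}\label{eq:voigt}
0\to\End y\to\fp\to T_yX\to\Ext^1(y,y)\to0,\qquad \fp=\operatorname{Lie}P.
\end{equation}

\section{Lifting representations to triples of flags}\label{sect:lift}

Extending $\bd$ by zero reduces type $A$ to type $D$, and type $E_6$ to type $E_7$. So through Section \ref{sect:proof} we assume that $Q$ has type $D_n$, $E_7$, or $E_8$, with branch vertex $o$.

\subsection{The choice of star}
Let $\xi$ be the smallest height function for $Q$ with $\xi(x)\ge|x|+2$ for all $x$, and use it to place $\Gamma_Q$. In the three types respectively, set
\[
\Theta=\Theta(2,2,r),\qquad \Theta=\Theta(2,3,5),\qquad \Theta=\Theta(2,3,6),
\]
where $r$ is at least as large as every $t$ occurring in $\Gamma_Q$. The graph of $\Theta$ contains that of $Q$. Place $\Gamma_\Theta$ using the height function $|x|$.

\begin{lemma}\label{lem:window}
We have $\Gamma_Q\subseteq\Gamma_\Theta$. Each $z=(x,t)\in\Gamma_Q$, viewed as a representation of $\Theta$, is a flag representation with $z(+)+z(-)=z(o)$. In type $D$ this sum is direct, and its dimension is $1$ if $x=\pm$ and $2$ otherwise.
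\end{lemma}

\begin{proof}
In type $D$ we have $\Gamma_\Theta=\{|x|\le t\le|x|+2r\}$, which contains $\Gamma_Q$. The functions $\dim z(o)$ and $\dim z(+)+\dim z(-)$ are additive on meshes. On the projective at $x$, the first is $1$, and the second is $1$ for $x=\pm$ and $0$ otherwise. A mesh ending at the tip of the long arm has $t>r$. So by induction on $t$, at nonprojective vertices with $t\le r$ both functions equal $1$ if $x=\pm$ and $2$ otherwise.

In type $E_7$ we have $\Gamma_Q=\{\xi(x)\le t\le\xi(x)+16\}$ and $\Gamma_\Theta=\{|x|\le t\le|x|+28\}$. Choose $y$ with $\xi(y)=|y|+2$. The arms of $Q$ have lengths $1,2,3$, so
\[
\xi(x)+|x|\le 2+|y|+\operatorname{dist}(y,x)+|x|\le 2+2(2+3)=12 .
\]
Thus $t+|x|\le28$ on $\Gamma_Q$. There are $\sum_x|x|=14$ vertices of $\Gamma_\Theta$ with $t+|x|>28$. They have no path to the injective $(o,28)$, so they vanish at $o$. They are the only ones which do, because $A_1\sqcup A_2\sqcup A_4$ has $14$ indecomposables.

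In type $E_8$ the quiver $\Theta$ has type $\widetilde E_8$, and the inclusion is clear. The null root $\mathbf n$ strictly decreases along each arm. Hence the Euler form $\langle\mathbf n,-\rangle$ is positive on nonzero representations vanishing at $o$, whereas it is negative on preprojectives.

So $z(o)\ne0$ in all cases, and $z$ is a flag representation. Finally, the dual of $z(o)/(z(+)+z(-))$ is the space of maps from $z$ to the projective at the tip of the long arm. This is zero, since $t\ge|x|+2$ means that $z$ is not projective.
\end{proof}

\subsection{A functor to representations of $Q$}
Let $\cA$ be the category of preprojective representations of $\Theta$; it is closed under extensions. Setting the vertices outside $\Gamma_Q$ equal to zero turns the mesh relations of $\Gamma_\Theta$ into those of $\Gamma_Q$. We obtain a full additive functor
\[
H\colon\cA\to\Rep Q
\]
whose kernel is spanned by the maps factoring through vertices outside $\Gamma_Q$. Let $J$ be the set of $z\in\Gamma_Q$ with $Hz$ not projective. For $z\in J$, the functor $H$ takes the almost split sequence ending in $z$ to the one ending in $Hz$.

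\begin{proposition}\label{prop:H}
The functor $H$ takes $J$-sequences in $\cA$ to exact sequences, and it induces isomorphisms $\Ext_J(M'',M')\cong\Ext^1_Q(HM'',HM')$.
\end{proposition}

\begin{proof}
Fix $z\in\Gamma_Q$ and consider the functor $\Phi=\Hom_Q(Hz,H(-))$ on $\cA$. A $J$-sequence $\eta$ gives a projective resolution of the $\cA$-module $\delta_\eta$. So $\Tor_\bullet^{\cA}(\delta_\eta,\Phi)$ is the homology of
\begin{equation}\label{eq:tor}
0\to\Phi(M')\to\Phi(M)\to\Phi(M'')\to0 .
\end{equation}
The simple functor at $z'\in J$ is the defect of an almost split sequence, whose image under $H$ is almost split. Its higher Tor groups therefore vanish, and its $\Tor_0$ is $k$ if $z'=z$ and $0$ otherwise. Now $\delta_\eta$ has a finite filtration by such simple functors. Hence \eqref{eq:tor} is exact except at the right end, where the cokernel has dimension $\dim\delta_\eta(z)$.

Taking $Hz$ projective shows that $H\eta$ is exact. Taking all $z$ shows that $H\eta$ splits only if $\eta$ does. The map $\eta\mapsto H\eta$ respects sums, pullbacks, and pushouts, so it is linear and injective.

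It remains to compare dimensions, with $M'$ indecomposable. If $\tau^{-1}M'\notin J$, then $HM'$ is zero or injective, and both spaces vanish by \eqref{eq:AR}. Otherwise $H\tau^{-1}M'=\tau^{-1}HM'$ has no nonzero map to a projective. The right side of \eqref{eq:AR} is then $\Hom_Q(\tau^{-1}HM',HM'')=\Ext_Q^1(HM'',HM')^*$.
\end{proof}

\subsection{An exact functor in the other direction}
Let $C_i\in\Gamma_Q$ be the representation of $\Theta$ with $HC_i=S(i)$. Number the vertices of $Q$ as $1,\dots,n$ so that the $t$-coordinates of the $C_i$ weakly increase. Then
\begin{equation}\label{eq:order}
\Hom(C_i,C_j)=0\quad(j<i),\qquad \Ext^1(C_i,C_j)=0\quad(j\ge i),
\end{equation}
and every arrow $i\to j$ of $Q$ has $j<i$. For each arrow $\alpha$ on a short arm of $\Theta$, choose a left inverse $\pi_{i,\alpha}$ of $(C_i)_\alpha$.

Suppose we are given linear maps $e_{w,\alpha}\colon C_{tw}(t\alpha)\to C_{hw}(h\alpha)$ for all paths $w$ of $Q$ and arrows $\alpha$ of $\Theta$. For the trivial path at $i$ we require $e_{w,\alpha}=(C_i)_\alpha$. For nontrivial $w$ we require
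\begin{equation}\label{eq:normal}
e_{w,\alpha}=0\ \text{ on the long arm},\qquad \pi_{hw,\alpha}\,e_{w,\alpha}=0\ \text{ on the short arms}.
\end{equation}
For a representation $s$ of $Q$ on spaces $V_i$, put
\begin{equation}\label{eq:F}
F(s)(x)=\bigoplus_i C_i(x)\otimes V_i,\qquad F(s)_\alpha=\sum_w e_{w,\alpha}\otimes s_w .
\end{equation}
This is an exact functor with $F(S(i))=C_i$. Its values are therefore preprojective flag representations.

\begin{proposition}\label{prop:F}
The maps $e_{w,\alpha}$ can be chosen so that:
\begin{enumerate}[(i)]
\item $[Z,F(s)]=\sum_i[Z,C_i]\dim V_i$ for all indecomposable $Z\notin J$;
\item $HF$ is an equivalence, so that $F(s)\cong F(s')$ implies $s\cong s'$;
\item $F$ induces isomorphisms $\Ext^1_Q(s,s')\cong\Ext_J(F(s),F(s'))$.
\end{enumerate}
\end{proposition}

\begin{proof}
Suppose the $e_{w,\alpha}$ with $tw<i$ have been chosen, so that (i) holds for representations supported on $\{1,\dots,i-1\}$ and $HF(P(j))\cong P(j)$ for $j<i$. The radical of $P(i)$ is a sum of such $P(j)$. Put $M'=F(\rad P(i))$. By Proposition \ref{prop:H} there is a $J$-sequence
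\[
0\to M'\to M\to C_i\to0\qquad\text{with } HM\cong P(i).
\]
It is given by maps $c_\alpha\colon C_i(t\alpha)\to M'(h\alpha)$, which may be changed by $u_{h\alpha}(C_i)_\alpha-M'_\alpha u_{t\alpha}$ for any maps $u_x\colon C_i(x)\to M'(x)$. Choosing the $u_x$ inward along the long arm, we make $c_\alpha=0$ there, because $(C_i)_\alpha$ is injective. Choosing them next outward along the short arms, we make $c_\alpha$ vanish after composition with the given left inverse of $M'_\alpha$. The space $M'(x)$ has one summand $C_{hw}(x)$ for each nontrivial path $w$ from $i$. Define $e_{w,\alpha}$ to be the corresponding component of $c_\alpha$. Then \eqref{eq:normal} holds and $F(P(i))=M$.

Thus (i) holds for $P(1),\dots,P(i)$. Let $s$ be supported on $\{1,\dots,i\}$. Left exactness of $\Hom(Z,F(-))$, applied to a composition series of $s$, gives $\le$ in (i). Applied to a two-term projective resolution of $s$, it gives $\ge$. This completes the induction.

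By (i), $F$ takes exact sequences to $J$-sequences, so $HF$ is exact. Nonzero maps between the $P(i)$ are injective and unique up to scalars. Hence $HF$ is an equivalence on projectives, and so on $\Rep Q$. Part (iii) follows from (ii) and Proposition \ref{prop:H}.
\end{proof}

\section{Embedding representation varieties into a slice}\label{sect:slice}

Fix $\bd\ne0$. Put $R=\rep_Q(\bd)$, $E_i=C_i\otimes V_i$, and $E=F(0)=\bigoplus E_i$. Let $k^N$, $P$, and $X$ be attached to $E$ as in Section \ref{sect:star}. The group $GL(\bd)$ acts on $E$ by automorphisms, so it maps to $P$. By \eqref{eq:normal}, all $F(s)$ with $s\in R$ have the same long flag. So $F$ defines an equivariant morphism $\zeta\colon R\to X$. Put $x_0=\zeta(0)$ and $\Omega^\dagger=\overline{P\zeta(\Omega)}$.

\subsection{The slice}
Let $\pi_\alpha=\bigoplus_i\pi_{i,\alpha}\otimes1$. Let $\cU$ be the set of representations $y$ on the spaces $E(x)$ with $y_\alpha=E_\alpha$ on the long arm and $\pi_\alpha y_\alpha=1$ on the short arms. Taking images identifies $\cU$ with an open subset of $X$, a product of two big cells. We view it as a vector space with origin $x_0$. It contains $\zeta(R)$.

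Let $\lambda\colon k^*\to GL(\bd)$ act on $V_i$ with weight $-i$, hence on $\Hom(V_i,V_j)$ with weight $i-j$. By \eqref{eq:order}, its weights on $R$ and on $\Ext^1(E,E)$ are positive, and its weights on $\End E$ are nonpositive. Let $\cU^+$ and $\fp^+$ be the parts of $\cU$ and $\fp$ of positive weight, and put $P^+=1+\fp^+$. The space $\cU^+$ is the set of points of $X$ which $\lambda$ contracts to $x_0$, so it is $P^+$-stable.

We have $d\zeta_0(s)=\sum_\beta e_\beta\otimes s_\beta$, summed over the arrows of $Q$. By Proposition \ref{prop:F}(iii), the class of $e_\beta$ in $\Ext^1(C_{t\beta},C_{h\beta})$ is nonzero. Therefore
\begin{equation}\label{eq:inj}
d\zeta_0\text{ induces an injection }R\to\Ext^1(E,E).
\end{equation}
Choose a $\lambda$-stable complement $\fc$ of $\fp x_0\oplus d\zeta_0(R)$ in $T_{x_0}X$. It lies in $\cU^+$. Define
\[
\nu\colon P\times R\times\fc\to X,\qquad (g,s,c)\mapsto g\cdot(\zeta(s)+c).
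\]

\begin{lemma}\label{lem:nu}
The map $\nu$ is smooth, and it restricts to an isomorphism $P^+\times R\times\fc\cong\cU^+$. In particular, $\zeta$ is a locally closed embedding.
\end{lemma}

\begin{proof}
The differential of $\nu$ is surjective at $(1,0,0)$. The locus where it is surjective is open and stable under $P$ and $\lambda$, so it is everything. The restriction is a $\lambda$-equivariant map of affine spaces with positive weights. By \eqref{eq:voigt} it is bijective on tangent spaces at the origin. By the graded Nakayama lemma it is an isomorphism.
\end{proof}

\subsection{Intersections of orbit closures with the slice}

\begin{theorem}\label{thm:slice}
The action map $\mu\colon P\times R\to R^\dagger$ is smooth, and $\mu^{-1}(\Omega^\dagger)=P\times\Omega$ for every quiver locus $\Omega$. In particular, $Y=P\zeta(R)$ is a smooth open subvariety of $R^\dagger$.
\end{theorem}

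\begin{proof}
Suppose that $y=\zeta(s_0)+c$ lies in $R^\dagger$, with $c\in\fc$. We show that $c=0$. Since $y\in\cU^+$, the spaces $\bigoplus_{j\le i}E_j(x)$ form subrepresentations $y_{\le i}$, and there are exact sequences
\begin{equation}\label{eq:filt}
0\to y_{\le i-1}\to y_{\le i}\to E_i\to0 .
\end{equation}
For indecomposable $Z\notin J$, Proposition \ref{prop:F}(i) and semicontinuity give $[Z,y]\ge\sum_i[Z,E_i]$. So each sequence \eqref{eq:filt} is a $J$-sequence.

Applying Proposition \ref{prop:F}(iii) for $i=1,\dots,n$ in turn, we find $s\in R$ and a filtered isomorphism $F(s)\to y$ which induces the identity on each $E_i$. At the vertex $o$, this isomorphism is an element of $P^+$. Thus $y\in P^+\zeta(s)$, and Lemma \ref{lem:nu} gives $c=0$.

The scheme $\nu^{-1}(R^\dagger)$ is smooth over $R^\dagger$, hence reduced. So it equals $P\times R\times\{0\}$, and $\mu$ is smooth. By Proposition \ref{prop:F}(ii), the preimage under $\mu$ of the orbit $P\zeta(s)$ is $P\times GL(\bd)s$. Since $\mu$ is open, taking preimages commutes with taking closures.
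\end{proof}

Let $X^\circ\subseteq X$ be the open set where $y(+)+y(-)=k^N$. By Lemma \ref{lem:window} it contains $x_0$. Every orbit in $Y$ has $x_0$ in its closure, so $Y\subseteq X^\circ$. In type $D$, the same lemma shows that $X^\circ$ is the variety $G/(GL(a)\times GL(b))$ of pairs of complementary subspaces. In that type we replace $X$ by $X^\circ$ from now on.

\section{Splitting off the smooth factor}\label{sect:product}

\subsection{A stable product decomposition}
The fibers of $\mu$ are described by a triangular system of linear equations. We select one point of a fiber by imposing further linear equations, and we treat their coefficients as new variables.

\begin{proposition}\label{prop:stable}
There are an integer $l$, a smooth affine variety $A'$, and an open immersion $R\times A'\to Y\times\bA^l$ under which the preimage of $\Omega^\dagger\times\bA^l$ is $\Omega\times A'$ for every $\Omega$.
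\end{proposition}

\begin{proof}
Write $R=\bigoplus R^i$ and $s=(s^i)$, where $R^i$ collects the arrows with tail $i$. By \eqref{eq:F}, the restriction of $F(s)_\alpha$ to $E_i(t\alpha)$ has the form $(E_i)_\alpha+c_{i,\alpha}(s,s^i)$. Here $c_{i,\alpha}(s,\sigma)$ is linear in $\sigma\in R^i$, depends on $s$ only through the $s^j$ with $j<i$, and takes values in $\bigoplus_{j<i}E_j(h\alpha)$. Consider the linear system
\begin{equation}\label{eq:system}
F(s)_\alpha u_{t\alpha}-u_{h\alpha}(E_i)_\alpha=c_{i,\alpha}(s,\sigma)\qquad\text{for all }\alpha
\end{equation}
in the unknowns $\sigma\in R^i$ and $u_x\colon E_i(x)\to E(x)$. The maps $F(s)_\alpha$ are injective, so a solution is determined by $(\sigma,u_o)$. Thus the solutions form a subspace
\[
\cK_i(s)\subseteq D_i:=R^i\oplus\Hom(E_i(o),k^N).
\]
For $g\in\End(k^N)$, write $g^i$ for the restriction of $g$ to $E_i(o)$. We claim:

\smallskip
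$(*)$ If $\gamma\in P$ satisfies $\gamma\zeta(s')=\zeta(s)$, and $(s'^j,\gamma^j)=(s^j,1^j)$ for all $j<i$, then $(s'^i-s^i,\gamma^i-1^i)\in\cK_i(s)$.
\smallskip

Indeed, $\gamma$ extends uniquely to a morphism $F(s')\to F(s)$, and this morphism is the inclusion on $\bigoplus_{j<i}E_j$. Restricting it to $E_i$ shows that $(s'^i,\gamma^i)$ solves \eqref{eq:system}, and so does $(s^i,1^i)$. The same argument works over the dual numbers. It shows that for $(\dot g,\dot s)\in\ker d\mu_{(1,s)}$, the first nonzero pair $(\dot s^i,\dot g^i)$ lies in $\cK_i(s)$. In particular,
\begin{equation}\label{eq:kernel}
\dim\ker d\mu_{(1,s)}\le\sum_i\dim\cK_i(s).
\end{equation}

At $s=0$, \eqref{eq:inj} forces $\sigma=0$ in \eqref{eq:system}. So $\dim\cK_i(0)=m_i:=[E_i,E]$. Contracting by $\lambda$ gives $\dim\cK_i(s)\le m_i$ for all $s$. On the other hand, $\mu$ is smooth of relative dimension $\dim\ker d\mu_{(1,0)}=[E,E]=\sum m_i$. By \eqref{eq:kernel}, $\dim\cK_i(s)=m_i$ for all $s$. So $\cK_i$ is a subbundle of $R\times D_i$. By the Quillen--Suslin theorem, there is a morphism $\phi_i\colon R\to GL(D_i)$ with $\phi_i(s)\cK_i(0)=\cK_i(s)$.

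Let $P$ act on $D_i$ through $k^N$, and set
\[
\cW=\Bigl\{(g,s,(\ell_i))\in P\times R\times\prod_i\Hom(D_i,k^{m_i})\ \Bigm|\ \text{each }\ell_i\text{ is bijective on }g\cK_i(s)\Bigr\}.
\]
The substitution $\ell_i\mapsto\ell_i\,g\,\phi_i(s)$ identifies $\cW$ with $R\times A'$. Here $A'$ is the product of $P$, the groups $GL(m_i)$, and an affine space. Define
\[
\Psi\colon\cW\to Y\times\prod_i\bigl(\Hom(D_i,k^{m_i})\times k^{m_i}\bigr)=Y\times\bA^l,\qquad
(g,s,(\ell_i))\mapsto\bigl(g\zeta(s),\,(\ell_i,\ell_i(s^i,g^i))_i\bigr).
\]
The source and target are smooth of the same dimension.

Suppose $(g,s,(\ell_i))$ and $(g',s',(\ell_i))$ are distinct points with the same image. Take the first $i$ with $(s^i,g^i)\ne(s'^i,g'^i)$. By $(*)$ with $\gamma=g^{-1}g'$, the difference lies in $g\cK_i(s)\cap\ker\ell_i=0$, a contradiction. The infinitesimal form of $(*)$ shows in the same way that $d\Psi$ is injective. So $\Psi$ is \'etale and injective, hence an open immersion. The assertion about preimages follows from Theorem \ref{thm:slice}.
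\end{proof}

\subsection{Enlarging the ambient space}

\begin{lemma}\label{lem:pad}
For every $l$ there is a pair $(X',P')$ from the same row of the table in Theorem \ref{thm:main}, with a homomorphism $P\to P'$, an equivariant embedding $j\colon X\to X'$, and a subgroup $A_0\subseteq P'$, such that:
\begin{enumerate}[(i)]
\item as a variety, $A_0$ is the product of $\bA^l$ and a smooth affine variety;
\item $(u,y)\mapsto u\cdot j(y)$ is an open immersion of $A_0\times X^\circ$ into a $P'$-stable locally closed subvariety $X''\subseteq X'$;
\item the preimage of each orbit $P'j(y)$, $y\in X^\circ$, under this immersion is $A_0\times Py$;
\item as a triple of flags, $j(y)$ is the direct sum of $y$ and a fixed rigid object, up to adding or removing trivial steps in the long flag.
\end{enumerate}
\end{lemma}

\begin{proof}
Take an integer $m\ge l$.

In type $E$, let $j$ be induced by $k^N\subseteq k^N\oplus k^m$. Let $P'$ be the stabilizer of those members of the long flag which differ from $k^N$. Let $L$ be the largest of them, or $0$ if there are none, and put $A_0=1+\Hom(k^N/L,k^m)$. Let $X''$ be the locus where $y(+)+y(-)$ has dimension $N$ and contains $L$.

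On the open subset of $X''$ where this sum is complementary to $k^m$, it equals $u(k^N)$ for a unique $u\in A_0$, which depends regularly on $y$. This proves (ii). An element of $P'$ which carries one point of $j(X^\circ)$ to another must preserve $k^N$, which proves (iii). The added summand is the space $k^m$ with all subspaces zero, which is rigid.

In type $D$, view $X$ as the variety of idempotents of rank $a$ on $k^N$. Let $X'$ be the variety of idempotents of rank $a+m$ on $L\oplus k^N\oplus L'$, where $L$ and $L'$ have dimension $m$. Put $L^+=L\oplus k^N$. Let $P'$ stabilize $L$, $L^+$, and the sums of $L$ with the members of the long flag. Fix an isomorphism $\phi\colon L\to L'$, and let $j(e)$ act by $\phi$ on $L$, by $e$ on $k^N$, and by the identity on $L'$. Let $A_0\subseteq P'$ be the subgroup acting trivially on $L$ and on $L^+/L$. As a variety it is $GL(m)\times\bA^{2mN+m^2}$.

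Let $X''$ be the open set of $e'$ for which $e'L$ is complementary to $L^+$. For such $e'$, the space $W=L^+\cap e'^{-1}(L^+)$ is an $e'$-stable complement of $L$ in $L^+$. Let $e$ be the idempotent induced on $W\cong L^+/L=k^N$. There is a unique $u\in A_0$ with $u(k^N)=W$ and $u\phi=e'|_L$, and then $e'=u\,j(e)\,u^{-1}$. This inverts the map in (ii). The map $e'\mapsto e$ is equivariant for the projection $P'\to P$, which proves (iii). Taking $N=0$ shows that the added summand has an open orbit, so it is rigid.
\end{proof}

\section{Proof of the main theorem}\label{sect:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We may assume $\bd\neq0$. Apply Lemma \ref{lem:pad} with the integer $l$ of Proposition \ref{prop:stable}. Then $A_0\times Y$ is open in $\overline{P'j\zeta(R)}$, and it meets $\overline{P'j\zeta(\Omega)}$ in $A_0\times(Y\cap\Omega^\dagger)$.

(iv) The map $A_0\times P\times R\to A_0\times Y$ is smooth. So the action map of $P'$ has surjective differential along $\{1\}\times R$, and hence everywhere. Distinct orbits in $R$ still lie in distinct $P'$-orbits. Thus Theorem \ref{thm:slice} remains true for $(X',P',j\zeta)$.

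(ii) Write $A_0\cong\bA^l\times A''$ and put $A=A'\times A''$. Proposition \ref{prop:stable} embeds $R\times A$ as an open subset of $A_0\times Y$, compatibly with all quiver loci. Let $U\subseteq X'$ be an open set which cuts out this subset in $\overline{P'j\zeta(R)}$.

From now on we write $(X,P,\zeta)$ for $(X',P',j\zeta)$, and we redefine $Y$, $x_0$, and $\Omega^\dagger$ accordingly.

(i) Each $\Omega^\dagger$ is a $P$-orbit closure, and by (iv) the map $\Omega\mapsto\Omega^\dagger$ preserves and reflects inclusions. Each $\Omega^\dagger$ contains $x_0$ and meets $U$. Conversely, an orbit closure in $R^\dagger$ which contains $x_0$ or meets $U$ must meet the open $P$-stable subset $Y$. Its dense orbit then lies in $Y$, so it is some $\Omega^\dagger$.

(iii) Choose a basis of $k^N$ which is adapted to the long flag and consists of $T(\bd)$-weight vectors. Then $T(\bd)$ maps to $T$, and we have a pullback $\zeta^*\colon K_T(X)\to K_{T(\bd)}(R)$. Its target is the group ring of the character lattice of $T(\bd)$.

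Since $\mu$ is flat and $\mu^{-1}(\Omega^\dagger)=P\times\Omega$, the pullback of $[\cO_{Y\cap\Omega^\dagger}]$ from $Y$ to $R$ is $[\cO_\Omega]$. The self-intersection formula for the smooth subvariety $Y$ now gives
\begin{equation}\label{eq:K}
\zeta^*[\cO_{\Omega^\dagger}]=[\cO_\Omega]\cdot\prod_\chi(1-e^{-\chi}),
\end{equation}
where $\chi$ runs over the weights of $T_{x_0}X/T_{x_0}Y$.

This space is a quotient of $\Ext^1(x_0,x_0)$. The $T(\bd)$-weight spaces of $x_0$ are rigid representations, namely copies of the $C_i$ and the summand from Lemma \ref{lem:pad}(iv). So every $\chi$ is nonzero. Multiplication by $1-e^{-\chi}$ is therefore injective, and its cokernel is a group ring, hence a free abelian group. So multiplication by the product in \eqref{eq:K} has an additive left inverse. Composing it with $\zeta^*$ proves (iii).
\end{proof}

\begin{remark}\label{rmk:size}
Only part (ii) needs Section \ref{sect:product}. Parts (i), (iii), and (iv) already hold for $N=\sum_i\bd(i)\dim C_i(o)$, with $U\cap R^\dagger=Y$. In type $D$, with $d=\sum_i\bd(i)$, this is
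\[
N=\begin{cases}2d-\bd(+)-\bd(-)-\bd(o)&\text{if the two short arrows are composable,}\\ 2d-\bd(+)-\bd(-)&\text{otherwise.}\end{cases}
\]
To see this, define $\varphi(\pm,t)=\pm(-1)^{(t-1)/2}$ on $\Gamma_Q$, and let $\varphi=0$ on the other rows. This function is additive on meshes, so $\varphi(S(i))=\varphi(P(i))-\sum_{i\to j}\varphi(P(j))$. Hence $\varphi(S(i))\ne0$ exactly for $i=\pm$, and also for $i=o$ in the composable case. The formula now follows from Lemma \ref{lem:window}.

The value of $a+b$ in \cite{KR21} is never smaller. It is close to $4d$ for a long equioriented arm and constant $\bd$.
\end{remark}

\section{Failure of symmetric and finite type models in type $E$}\label{sect:failure}

Let $Q$ have type $E_6$, $E_7$, or $E_8$, and let $\cJ$ be its set of nonprojective indecomposables.

\subsection{A test singularity}
Let $M=\bigoplus_Z Z^{m_Z}$, where $Z$ runs over all indecomposables and the $m_Z$ are distinct numbers of the form $1000\cdot2^j$ with $j\ge0$. Let $\bd$ be its dimension vector.

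For $v\colon\cJ\to\{-1,0,\dots,6\}$, form $M_v$ from $M$ as follows. For each $Z\in\cJ$, replace $v(Z)$ copies of $\tau Z\oplus Z$ by the middle term of the almost split sequence ending in $Z$; for $v(Z)=-1$, make the reverse replacement. Each multiplicity changes by at most $20$, and
\begin{equation}\label{eq:Mv}
[Z,M_v]=[Z,M]-v(Z)\qquad(Z\in\cJ).
\end{equation}
Let $\Omega_v$ be the orbit closure of $M_v$. By \eqref{eq:bongartz}, $\Omega_v\subseteq\Omega_{v'}$ if and only if $v\le v'$. The locus in Theorem \ref{thm:failure} is $\Omega=\Omega_v$ for the constant function $v=6$. We write $1_Z$ and $1_J$ for indicator functions.

\begin{lemma}\label{lem:sing}
For $0\le v\le6$, the irreducible components of the singular locus of $\Omega_v$ are the $\Omega_{v-1_Z}$ with $Z\in\cJ$. Their dimensions are pairwise distinct.
\end{lemma}

\begin{proof}
By \eqref{eq:bongartz} and \eqref{eq:Mv}, these are the components of the complement of the dense orbit. Put $M'=M_{v-1_Z}$, and let $m'_Z$ and $m'_{\tau Z}$ be the multiplicities of $Z$ and $\tau Z$ in $M'$. The almost split property gives
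\[
[M',M']-[M',M_v]=m'_Z,\qquad [M',M_v]-[M_v,M_v]=m'_{\tau Z}-1.
\]
So $\Omega_{v-1_Z}$ has codimension $m'_Z+m'_{\tau Z}-1$ in $\Omega_v$. These numbers are distinct, because they lie within $41$ of distinct multiples of $1000$.

The almost split sequence between any summand $Z$ and any summand $\tau Z$ of $M'$ gives a line in $\Omega_v$ through $M'$. Hence $T_{M'}\Omega_v/T_{M'}\Omega_{v-1_Z}$ has dimension at least $m'_Zm'_{\tau Z}$. This exceeds the codimension, so $M'$ is a singular point.
\end{proof}

Put $\bN=\Ext^1(M,M)=T_M\rep_Q(\bd)/T_M\Omega_0$, and put $\bN_J=\Ext_J(M,M)$ for $J\subseteq\cJ$.

\begin{lemma}\label{lem:tangent}
Let $0\le v\le6$.
\begin{enumerate}[(i)]
\item If $\eta\in\bN$ comes from the tangent cone of $\Omega_v$ at $M$, then the map $\Hom(Z,M)\to\Ext^1(Z,M)$, $f\mapsto f^*\eta$, has rank at most $v(Z)$ for all $Z\in\cJ$.
\item If $\eta$ is an extension between two indecomposable summands of $M$ with $\dim\delta_\eta\le v$, then $\eta$ comes from that tangent cone.
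\item If $v=6\cdot1_J$, then $T_M\Omega_v/T_M\Omega_0=\bN_J$.
\end{enumerate}
\end{lemma}

\begin{proof}
A projective resolution of $Z$ gives a matrix of regular functions on $\rep_Q(\bd)$ whose kernel and cokernel at $M'$ are $\Hom(Z,M')$ and $\Ext^1(Z,M')$. Take its Schur complement with respect to a maximal block which is invertible at $M$. This vanishes at $M$, has rank at most $v(Z)$ on $\Omega_v$, and has differential $\eta\mapsto(f\mapsto f^*\eta)$ up to sign. This proves (i), and the case $v(Z)=0$ gives the inclusion $\subseteq$ in (iii).

In (ii), the line through $M$ defined by a cocycle for $\eta$ lies in $\Omega_v$ by \eqref{eq:bongartz}. Finally, $\bN_J$ is spanned by $J$-sequences between indecomposable summands, and their defects have dimension at most $6$ at each $Z$. So (ii) gives the inclusion $\supseteq$ in (iii).
\end{proof}

The $\tau$-orbit of the branch vertex has at least six members. Choose a nonprojective $W$ in it such that $W'=\tau^{-2}W$ is nonzero. Put $m=m_{\tau W}$ and $m'=m_{W'}$. Let $J\subseteq\cJ$ be the set of vertices on paths from $W$ to $W'$. For $Z\in J$, let $\langle Z\rangle\subseteq\bN_J^*$ be the annihilator of $\bN_{J\setminus Z}$.

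\begin{lemma}\label{lem:frame}
There are $Z_1,\dots,Z_4\in J$ such that the spaces $L_i=\langle W\rangle\cap\langle W'\rangle\cap\langle Z_i\rangle$ have the following properties.
\begin{enumerate}[(i)]
\item Each $L_i$ is a copy of $k^m\otimes k^{m'}$, and $\langle W\rangle\cap\langle W'\rangle$ is the direct sum of any three of them.
\item For $v=6\cdot1_J-5\cdot1_{Z_1}$, the image of the tangent cone of $\Omega_v$ under $\bN_J\to L_1^*$ is the cone of tensors of rank at most one.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:AR} we have $\bN_J^*=\Hom(\tau^{-1}M,M)/[J^c]$, and $\langle Z\rangle$ is spanned by the maps factoring through $Z$. Only components with source and target in $J$ survive in this quotient. Those in $\langle W\rangle$ have source $W$, and those in $\langle W'\rangle$ have target $W'$. Therefore
\[
\langle W\rangle\cap\langle W'\rangle=\Hom(W,W')\otimes k^m\otimes k^{m'} .
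\]

Let $\sx,\sy,\sz$ be the three paths of length two between consecutive vertices of the branch orbit, with $\sx$ passing through the arm of length one. We write paths from left to right. The mesh relations identify $\Hom(W,W')$ with the degree two part of
\[
k\langle\sx,\sy,\sz\rangle/(\sx+\sy+\sz,\ \sx^2),
\]
which has basis $\sy\sx,\ \sx\sy,\ \sy^2$. Let $Z_1$ and $Z_2$ be the vertices over the arm of length one which are adjacent to $W'$ and to $W$, respectively. Let $Z_3$ and $Z_4$ be the two vertices of $J$ over points at distance two from the branch vertex. Both exist because $Q$ has type $E$. The maps factoring through $Z_1,\dots,Z_4$ are the multiples of
\[
\sy\sx,\qquad\sx\sy,\qquad\sy^2,\qquad\sz^2=\sy\sx+\sx\sy+\sy^2,
\]
respectively. This proves (i).

We have $L_1=\Hom(W^m,Z_1)\otimes\Hom(Z_1,W'^{m'})$, and $\eta\in\bN_J$ restricts to the bilinear form $(g,f)\mapsto\langle f^*\eta,g\rangle$. On the tangent cone this form has rank at most one, by Lemma \ref{lem:tangent}(i). Conversely, each form of rank one comes from an extension of one summand $W'$ by one summand $\tau W$. The defect of such an extension is supported on $J$, and at $Z_1$ it has dimension at most $[Z_1,W']=1$. So Lemma \ref{lem:tangent}(ii) applies.
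\end{proof}

Recall that two pointed varieties are \emph{smoothly equivalent} if both receive smooth pointed morphisms from a third.

\begin{proposition}\label{prop:weights}
Let $(Y,y)$ be an equidimensional variety, possibly reducible, which is smoothly equivalent to $(\Omega,M)$. Let an algebraic group $G_1$ act on $Y$, and let $D$ be a diagonalizable subgroup fixing $y$. Then the $D$-module $T_yY/T_y(G_1y)$ has a direct summand $L^{\oplus3}$, where $L$ corresponds to $L_1^*$. The weights of $D^\circ$ on $L$, listed with multiplicity, have the form
\begin{equation}\label{eq:grid}
\varepsilon_i+\varepsilon'_j\qquad(1\le i\le m,\ 1\le j\le m').
\end{equation}
\end{proposition}

\begin{proof}
Consider the operation which takes an equidimensional variety to the union of those components of its singular locus having a given codimension. It commutes with automorphisms and with smooth pullback. By Lemma \ref{lem:sing}, each $\Omega_v$ with $0\le v\le6$ arises from $\Omega$ by a sequence of such operations. The same sequence yields a $G_1$-stable subvariety $Y_v\subseteq Y$ through $y$.

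The smooth equivalence identifies $T_yY/T_yY_0$ with $\bN$. It matches the images of the tangent spaces and tangent cones of the $Y_v$ with those of the $\Omega_v$. So $D$ acts on $\bN$ and preserves all the data in Lemma \ref{lem:frame}.

Projecting $L_4$ to the summands of $L_1\oplus L_2\oplus L_3$ shows that these three $D$-modules are isomorphic. The dual of their sum is a subquotient of $T_yY/T_y(G_1y)$, hence a direct summand. The torus $D^\circ$ preserves the cone of rank one tensors in $L_1^*$. So it acts through the image of $GL(m)\times GL(m')$, which gives \eqref{eq:grid}.
\end{proof}

\subsection{Quivers and multiple flag varieties}
Let $y=\bigoplus y_p$ be a decomposition of a representation into indecomposables. Scaling the summands gives a maximal torus of $\Aut y$, with basis of characters $t_p$. It acts on $\Ext^1(y_q,y_p)$ with weight $t_p-t_q$.

\begin{proof}[Proof of Theorem \ref{thm:failure}(i)]
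In types $A$ and $D$, every weight of this torus on $\Ext^1(y,y)$ has multiplicity at most two. By \eqref{eq:voigt} for $\Theta(2,2,N)$, the same holds for the normal space to a Borel orbit in a product of two Grassmannians. So Proposition \ref{prop:weights} rules out a smooth equivalence in both cases.
\end{proof}

We now use the classification \cite[Theorems 2.1 and 2.2]{MWZ}. Count the flag fixed by $P$ as one of the flags. A multiple flag variety of finite type has at most three nontrivial flags. If they have $p\le q\le r$ nonzero subquotients, then one of the following holds:
\begin{enumerate}[(a)]
\item $p=1$, or $p=q=2$;
\item $(p,q)=(2,3)$ and $r\le5$;
\item $(p,q)=(2,3)$, and the first flag has a subquotient of dimension $2$ or the second has one of dimension $1$;
\item $p=2$, and the first flag has a subquotient of dimension $1$.
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{thm:failure}(iii)]
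Suppose Theorem \ref{thm:main}(iv) holds. Then $\Omega\mapsto\Omega^\dagger$ is an embedding of posets.

In case (b), the points of $X$ are flag representations of the $E_8$ quiver $\Theta(2,3,5)$. Of its $120$ indecomposables, the $14$ which vanish at $o$ have no nonzero maps to flag representations. By \eqref{eq:bongartz}, the poset of orbit closures in $X$ therefore embeds in $\ZZ^{106}$ with the product order.

On the other hand, $|\cJ|=112$. For each $Z\in\cJ$ we have $\Omega_{1_Z}\not\subseteq\Omega_{1-1_Z}$. So some coordinate $\phi$ of $\ZZ^{106}$, viewed as a function of $v$, satisfies $\phi(1_Z)>\phi(1-1_Z)$. Two different elements $Z,Z'$ must use the same coordinate. This gives the contradiction
\[
\phi(1_Z)>\phi(1-1_Z)\ge\phi(1_{Z'})>\phi(1-1_{Z'})\ge\phi(1_Z).
\]

In the other cases, put $y=\zeta(M)$. In cases (c) and (d), call a summand $y_p$ \emph{special} if it contributes to the small subquotient. There are at most two special summands, and in case (a) we declare that there are none. The remaining summands are flag representations of one star quiver of type $A$ or $D$. So a nonzero weight of multiplicity at least three on $\Ext^1(y,y)$ has the form $\pm(t_p-t_q)$ with $y_q$ special. For fixed $q$, the weights $t_p-t_q$ with $p\ne q$ are linearly independent. Hence a subspace of dimension $e$ contains at most $4e$ weights of this form.

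Choose a maximal torus $D\subseteq\Aut y$ which contains the image of a maximal torus of $\Aut M$. Apply Proposition \ref{prop:weights} to $\Omega^\dagger$, with the smooth equivalence given by $\mu$. The identification of $L$ with $L_1^*$ is induced by $d\zeta$, so it is $\Aut M$-equivariant. Thus the $mm'$ weights \eqref{eq:grid} are distinct and nonzero. They span a space of dimension at most $m+m'$, so $mm'\le4(m+m')$. This is false, since $m,m'\ge1000$.
\end{proof}

\subsection{Symmetric varieties}

\begin{proof}[Proof of Theorem \ref{thm:failure}(ii)]
Pulling back to $G$ shows that Borel orbit closures in $G/K$ have the same singularities as $K$-orbit closures in the flag variety of $G$. Let $Y$ be such a $K$-orbit closure, and suppose $(Y,y)$ is smoothly equivalent to $(\Omega,M)$. The stabilizer $B$ of $y$ in $G$ contains a $\theta$-stable maximal torus $T$ \cite{Spr}. Put $T_0=(T^\theta)^\circ$.

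The space $T_yY/T_y(Ky)$ is a subquotient of $\mathfrak q=\mathfrak g/(\mathfrak b+\mathfrak k)$. Since $x+\theta x\in\mathfrak k$ for all $x\in\mathfrak g$, the space $\mathfrak q$ is spanned by one root vector from each $\theta$-orbit $\{\rho,\theta\rho\}$ consisting of negative roots. We identify the $T_0$-weight of this vector with $\bar\rho=\rho+\theta\rho$. All these weights lie in an open half-space.

Decompose the root system into \emph{blocks}, each the union of a $\theta$-orbit of irreducible components. Weights from different blocks lie in independent subspaces. A block with two components contributes only weights of multiplicity one. An irreducible block with at least $1000$ roots is classical of large rank. We first describe the weights from such a block.

Write its roots in the standard coordinates $e_i$, on which $\theta$ acts by a signed permutation. Let $I=\{i\mid\theta e_i=-e_i\}$, and write $\bar e=e+\theta e$. Call the vectors $\pm\bar e_i$ with $i\notin I$ \emph{basic}. Up to sign, the distinct basic vectors are linearly independent. Each comes from a single $\theta$-orbit of vectors $\pm e_i$.

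A nonzero weight is either a basic vector or a sum $u+u'$ of two basic vectors. The roots of weight $u+u'$ form at most two $\theta$-orbits, whether or not $u=u'$. The roots of basic weight $u$ are among the vectors $e$ and $e\pm e_i$, where $\bar e=u$ and $i\in I$. They form at most one orbit of the first kind, and at most two orbits for each $i\in I$. In particular, only basic weights can have multiplicity three or more.

Now apply Proposition \ref{prop:weights} with $D=T_0$. There are two cases.

\emph{Case 1: the $\varepsilon_i$ are not all equal, and neither are the $\varepsilon'_j$.} Any two of the weights \eqref{eq:grid} then occur in a relation
\begin{equation}\label{eq:relation}
\chi+\chi'=\psi+\psi',\qquad\{\chi,\chi'\}\cap\{\psi,\psi'\}=\varnothing,
\end{equation}
among such weights. If $\chi$ and $\chi'$ came from different blocks, the relation would force $\{\chi,\chi'\}=\{\psi,\psi'\}$. So they come from one block, and likewise $\psi$ and $\psi'$. The common sum is nonzero, so all four come from the same block.

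Hence all $mm'$ weights come from a single block. They have multiplicity at least three, so this block is irreducible and classical of large rank, and the weights are basic. Distinct basic vectors in an open half-space are linearly independent. This contradicts \eqref{eq:relation}.

\emph{Case 2: the $\varepsilon_i$ are all equal, or the $\varepsilon'_j$ are.} Some weight $u$ of $L$ then has multiplicity at least $1000$. So $u$ is a basic weight of a large classical block, and $|I|\ge3$.

For distinct $i,i'\in I$, the root $\gamma=e_i-e_{i'}$ satisfies $\theta\gamma=-\gamma$. The corresponding subgroup $SL(2)$ or $PGL(2)$ is $\theta$-stable, and $\theta$ fixes one of its maximal tori pointwise. That torus contains the central element $\gamma^\vee(-1)$, so $\gamma^\vee(-1)\in K^\circ$. Let $D\subseteq T\cap K^\circ$ be generated by $T_0$ and all these elements.

For $\bar e=u$ and $j\in I$, the element $\gamma^\vee(-1)$ acts on the root spaces of $e\pm e_j$ by $-1$ exactly when $j\in\{i,i'\}$. It acts trivially on the root space of $e$. Since $|I|\ge3$, these signs distinguish the different $j\in I$ from one another and from the roots $e$. So every character of $D$ restricting to $u$ has multiplicity at most two in $\mathfrak q$. This contradicts Proposition \ref{prop:weights} for this group $D$.
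\end{proof}

\end{document}
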